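# Poisson cohomology as Ext and Tor beyond the smooth case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huebschmann expressed Poisson cohomology and homology as Ext and Tor over the Poisson enveloping algebra when the module of Kähler differentials is projective. We extend this theorem to singular algebras, using the cotangent-complex definition of Poisson (co)homology. A finitely generated algebra $A$ in characteristic zero satisfies the theorem for every Poisson bracket if and only if it is a local complete intersection with $\operatorname{edim}A_{\mathfrak p}\le 2\dim A_{\mathfrak p}$ for all primes $\mathfrak p$. We prove the Poincaré–Birkhoff–Witt theorem for these algebras and show that it fails in general, even for a two-dimensional domain.

## 1. Introduction

Let $k$ be a field of characteristic $0$. Let $A\ne0$ be a Poisson $k$-algebra, finitely generated as a commutative algebra, and put $\Omega=\Omega_{A/k}$.

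Huebschmann [H] made $\Omega$ a Lie–Rinehart algebra. Its enveloping algebra $U$ is generated by the algebra $A$ and elements $h_a$, linear in $a\in A$, subject to
$$h_{ab}=ah_b+bh_a,\qquad [h_a,b]=\{a,b\},\qquad [h_a,h_b]=h_{\{a,b\}}.$$
Poisson modules are $U$-modules. Filtering $U$ by the number of factors $h_a$ gives a surjection $S:=\operatorname{Sym}_A\Omega\to\operatorname{gr}U$. We say that *PBW holds* if this map is bijective.

For a left Poisson module $M$ and a right Poisson module $N$, Huebschmann defines $H^*(A;M)$ and $H_*(A;N)$ by the complexes $\operatorname{Hom}_A(\Lambda^\bullet\Omega,M)$ and $N\otimes_A\Lambda^\bullet\Omega$. For singular $A$ one replaces $\Omega$ by the cotangent complex, following Fresse [F] and Ginzburg–Kaledin [GK]; see also [HHS]. This gives groups $HP^*$ and $HP_*$, and a dg enveloping algebra $\mathbf U$ with $H_0(\mathbf U)=U$. Section 2 contains the definitions. For smooth $A$ one has $HP=H$.

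We study the formulas
$$HP^*(A;M)\cong\operatorname{Ext}^*_U(A,M),\qquad HP_*(A;N)\cong\operatorname{Tor}^U_*(N,A)\qquad\text{for all }M,N.\tag{$*$}$$

### Previous results

* Huebschmann [H, §3], using Rinehart [R], proved $(*)$ over any ground ring when $\Omega$ is projective. In our setting this means that $A$ is smooth. PBW also holds in that case.
* Millès [M] showed that operadic cohomology is an Ext functor exactly when the operadic cotangent complex resolves the operadic module of differentials. This leaves the problem of deciding which Poisson algebras have that property.
* Lambre, Ospel and Vanhaecke [LOV] proved PBW for integral Poisson hypersurfaces in smooth affine Poisson varieties. The general PBW problem is recorded as open in [U]. The preprint [B, Theorem 3.5] asserts PBW for all Poisson algebras; Theorem 4 below disproves this. The negative result of Khoroshkin [K] concerns a different PBW property, in which the product is degenerated as well as the bracket.
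* For local complete intersections (lci), the criterion for the derived symmetric algebra of the cotangent complex to have no higher homology is known [Av1], [DMO]. This is the lci, zero-bracket case of (a)⇔(b) below.

### New results

**Theorem 1.** *The following are equivalent.*

* (a) *$A$ is lci and $\operatorname{edim}A_{\mathfrak p}\le2\dim A_{\mathfrak p}$ for every prime $\mathfrak p$.*
* (b) *$\mathbf U\to U$ is a quasi-isomorphism.*
* (c) *$\operatorname{Ext}^*_U(M,M')\to\operatorname{Ext}^*_{\mathbf U}(M,M')$ is bijective for all Poisson modules $M,M'$.*
* (d) *The formulas $(*)$ hold for every Poisson bracket on the commutative algebra $A$.*

*These conditions imply PBW. If $A$ is lci, they are also equivalent to:*

* (e) *One of the two formulas $(*)$ holds for the given bracket.*

Condition (a) holds for reduced algebras with hypersurface singularities, and for normal lci algebras of embedding codimension at most $2$. For an lci of pure dimension $d$ it says that $\dim S=2d$. By [EM] it therefore holds for all normal log canonical lci varieties over $\mathbb C$, including the nilpotent cones of semisimple Lie algebras. No ambient Poisson structure is required.

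The equivalence (a)⇔(b) comes from an exact formula whose right side does not involve the bracket.

**Theorem 2.**
$$\sup\{i:H_i(\mathbf U)\ne0\}=\begin{cases}\max_{\mathfrak p}\,(\operatorname{edim}A_{\mathfrak p}-2\dim A_{\mathfrak p})&\text{if $A$ is lci},\\ \infty&\text{otherwise.}\end{cases}$$

For the zero bracket, $\mathbf U$ is the coordinate ring of the first derived jet scheme [DMO, Theorem C]. Docampo, Miller and Overton-Walker ask what classicality of derived jet schemes implies outside the lci case. Theorem 2 shows that, in characteristic $0$, it forces the lci property.

The next result concerns Huebschmann's original complex. Its second part shows that passing to $HP$ is necessary.

**Theorem 3.** *Suppose that $A$ satisfies (a) and has nonempty singular locus of codimension $s$.*

1. *If $N$ is flat over $A$, for example $N=A$, then $H_i(A;N)\cong\operatorname{Tor}_i^U(N,A)$ for $i\le s+1$.*
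2. *There is an $N$ with $\operatorname{Tor}^U_{2j}(N,A)\neq0$ for all $j\ge0$. So the bounded complexes of [H] cannot compute Tor or Ext in all degrees for all coefficients.*

**Theorem 4.** *The map $\Omega\to U$, $a\,db\mapsto ah_b$, is not injective, and hence PBW fails, for:*

1. *the four-dimensional algebra $k[t,x,y]/(t,x,y)^2$ with $\{t,x\}=x$ and $y$ central;*
2. *the domain $k[q^4,q^5,q^6,q^7,pq,pq^2,pq^3,pq^4]\subset k[p,q]$ with $\{p,q\}=1$.*

One case is left undecided. If $A$ is not lci, then (b) and (c) fail for every bracket, but we do not exclude that $(*)$ alone holds for some special nonzero bracket.

## 2. Definitions and standard facts

Complexes are graded homologically, $[1]$ raises degrees by one, and $\operatorname{Sym}$ is the graded symmetric algebra. We write $\ell$ for length.

A *resolution* of $A$ is a surjective quasi-isomorphism $P\to A$ of nonnegatively graded dg Poisson algebras, with $P$ free as a graded commutative algebra. Killing cycles produces a resolution that is free as a graded Poisson algebra. This qualifies because a free Poisson algebra is the symmetric algebra on a free Lie algebra.

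The complex $\mathbf L=A\otimes_P\Omega_P$ is the cotangent complex. It is homotopy equivalent to a nonnegatively graded complex of finitely generated free modules. Symmetric powers preserve homotopy equivalences in characteristic $0$.

Let $\mathbf U$ be the enveloping algebra of $P$, defined as above with Koszul signs. Its presentation gives $H_0(\mathbf U)=U$. Since $\Omega_P$ is graded free, Rinehart's PBW theorem with signs gives
$$\operatorname{gr}\mathbf U=\operatorname{Sym}_P\Omega_P.$$
See [R], [HLW]. For a free Poisson algebra this is the classical PBW theorem for graded Lie algebras.

The Rinehart complex
$$\mathbf R=\mathbf U\otimes_P\operatorname{Sym}_P(\Omega_P[1])$$
carries the sum of the internal differential and the differential [H, (1.12)]. Its associated graded complex is the Koszul resolution of $P$. So $\mathbf R$ is a semifree $\mathbf U$-resolution of $A$. Define
$$HP^*(A;M)=H^*\operatorname{Hom}_{\mathbf U}(\mathbf R,M),\qquad HP_*(A;N)=H_*(N\otimes_{\mathbf U}\mathbf R).$$
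These groups are $\operatorname{Ext}^*_{\mathbf U}(A,M)$ and $\operatorname{Tor}^{\mathbf U}_*(N,A)$. The underlying graded spaces of the two complexes are $\operatorname{Hom}_A(\operatorname{Sym}(\mathbf L[1]),M)$ and $N\otimes_A\operatorname{Sym}(\mathbf L[1])$. As in [H], we keep the term $\operatorname{Sym}^0$, which some authors omit.

A Poisson-free resolution maps to every other resolution, inducing a homotopy equivalence of cotangent complexes. Filtering by symmetric degree shows that $HP$ and the quasi-isomorphism type of $\mathbf U$ do not depend on $P$. The same filtration gives $HP=H$ for smooth $A$.

Put
$$E=A\otimes_P\mathbf U,\qquad E_n=A\otimes_PF_n\mathbf U.$$
These are nonnegatively graded complexes of free $A$-modules, with
$$E_1=A\oplus\mathbf L,\qquad E_n/E_{n-1}=\operatorname{Sym}^n_A\mathbf L.$$
Since $\mathbf U$ is semifree over $P$, we have $H(E)=H(\mathbf U)$. The induced filtration on $H_0(E)=U$ is the one defined above.

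For a prime $\mathfrak p$, write $O=A_{\mathfrak p}$, let $\kappa$ be its residue field, and put
$$e=\operatorname{edim}O,\qquad b_i=b_i(\mathfrak p)=\dim_\kappa H_i(\kappa\otimes\mathbf L),\qquad \beta_i=\dim_\kappa\operatorname{Tor}^O_i(\kappa,\kappa).$$
Set $\varphi_i(t)=1+t^i$ for odd $i$, and $\varphi_i(t)=(1-t^i)^{-1}$ for even $i$. We use the following standard results. For the first three see [Q] and [Av2, §§7–8].

* **(F1)** $B(t):=\sum\beta_it^i=(1+t)^e\prod_{i\ge1}\varphi_{i+1}(t)^{b_i}$.
* **(F2)** $O$ is a complete intersection if and only if $b_2=0$. In that case $\mathbf L_{\mathfrak p}$ is homotopy equivalent to a minimal complex $[O^{b_1}\to O^{b_0}]$, and $b_1=e-\dim O$.
* **(F3)** If $O$ is not a complete intersection, then $B(t)$ has radius of convergence less than $1$.
* **(F4)** Let $X$ be a perfect complex over a Cohen–Macaulay ring, with top nonzero homology $H_m(X)$. If $\mathfrak q$ is an associated prime of $H_m(X)$, then $\operatorname{pd}X_{\mathfrak q}=m+\operatorname{ht}\mathfrak q$. This is the Auslander–Buchsbaum formula for complexes.
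* **(F5)** If $c$ elements generate an ideal primary to the maximal ideal in a noetherian local ring of dimension less than $c$, then their Koszul complex has Euler characteristic zero [S, Ch. IV].

## 3. Fibres at Poisson primes

The largest Poisson ideal contained in a prime $\mathfrak q$ is prime [D, 3.3.2]. We call it the *core* of $\mathfrak q$.

**Lemma 5.** *If $\mathfrak p$ is the core of $\mathfrak q$, then $b_i(\mathfrak p)=b_i(\mathfrak q)$ for all $i$.*

*Proof.* Let $\bar A=A/\mathfrak p$. For $a\in P_0$, the Lie derivative
$$u\,dv\mapsto\{a,u\}dv+u\,d\{a,v\}$$
is a chain map of $\Omega_P$, and it descends to $\bar A\otimes\mathbf L$. On the finitely generated module $X=H_i(\bar A\otimes\mathbf L)$ it induces an operator $D$ with $D(bx)=\{a,b\}x+bD(x)$.

Thus the automorphism $1+\epsilon\{a,-\}$ of $\bar A[\epsilon]/(\epsilon^2)$ is covered by the semilinear automorphism $1+\epsilon D$ of $X[\epsilon]/(\epsilon^2)$. Fitting ideals commute with base change, so the Fitting ideals of $X$ are Poisson ideals. Each of them is therefore zero or not contained in $\mathfrak q/\mathfrak p$. Hence $X_{\mathfrak q}$ is free.

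So $\bar A_{\mathfrak q}\otimes\mathbf L$ is a bounded below complex of free modules with free homology. It splits, and its generic and closed fibres have homology of equal dimensions. ∎

**Lemma 6.** *Let $\mathfrak p$ be a Poisson prime. Then every map $H(\kappa\otimes E_n)\to H(\kappa\otimes E)$ is injective, and*
$$\operatorname{gr}H(\kappa\otimes E)=\operatorname{Sym}_\kappa H(\kappa\otimes\mathbf L).$$

*Proof.* Let $I$ be the kernel of $P\to\bar A=A/\mathfrak p$. It is a dg Poisson ideal, so $I\mathbf U$ is a two-sided dg ideal. Hence $\bar A\otimes E=\mathbf U/I\mathbf U$ is a filtered dg algebra.

A product of $n$ cycles from $\bar A\otimes\mathbf L\subset\bar A\otimes E_1$ is a cycle in $\bar A\otimes E_n$. Since $\kappa=\operatorname{Frac}\bar A$, the symbols of these products span
$$H(\kappa\otimes E_n/E_{n-1})=\operatorname{Sym}^n_\kappa H(\kappa\otimes\mathbf L)$$
over $\kappa$. So the connecting homomorphisms of the pairs $(\kappa\otimes E_n,\kappa\otimes E_{n-1})$ all vanish. Both assertions follow. ∎

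## 4. Proof of Theorem 2

### 4.1. Local complete intersections

Let $A$ be lci. By (F2), the maximum in the theorem is
$$\delta=\max_{\mathfrak q}\,(b_1(\mathfrak q)-\operatorname{ht}\mathfrak q).$$
Taking $\mathfrak q$ minimal shows that $\delta\ge0$.

*Upper bound.* By (F2), $\operatorname{Sym}^n\mathbf L_{\mathfrak q}$ has projective dimension at most $b_1(\mathfrak q)$, since higher exterior powers of the degree-one term vanish. By (F4),
$$H_i(\operatorname{Sym}^n\mathbf L)=0\qquad(i>\delta).\tag{1}$$
Hence $H_i(E)=0$ for $i>\delta$.

If $\delta=0$, then (1) gives exact sequences
$$0\to H_0(E_{n-1})\to H_0(E_n)\to\operatorname{Sym}^n\Omega\to0,$$
so PBW holds.

These arguments localize. If $b_1\le\operatorname{ht}$ at all primes contained in $\mathfrak q$, then $\operatorname{Sym}\mathbf L_{\mathfrak q}$ has no higher homology and $S_{\mathfrak q}=(\operatorname{gr}U)_{\mathfrak q}$.

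*Lower bound.* By Lemma 5, $\delta$ is attained at a Poisson prime $\mathfrak p$. Put $c=b_1(\mathfrak p)$ and $d=\operatorname{ht}\mathfrak p$. Lemma 6 gives $H_c(\kappa\otimes E)\ne0$ and $H_{c+1}(\kappa\otimes E)=0$. By induction on length, $H_{c+1}(X\otimes E)=0$ for every $O$-module $X$ of finite length.

Let $\bar O$ be the quotient of $O$ by a regular sequence of length $d$. It is artinian, so we can embed $\kappa$ in $\bar O$. Taking $X=\bar O/\kappa$ shows that $H_c(\kappa\otimes E)$ injects into $H_c(\bar O\otimes E)$, which is therefore nonzero.

Since $\bar O$ has a free resolution of length $d$, this forces $H_i(E)\ne0$ for some $i\ge c-d=\delta$.

### 4.2. All other algebras

Suppose $A$ is not lci. By Lemma 5 and (F2), there is a Poisson prime $\mathfrak p$ such that $O$ is not a complete intersection. Let $\rho<1$ be the radius of convergence of $B(t)$. Put
$$G(t)=\sum\gamma_it^i=\prod_{i\ge1}\varphi_i(t)^{b_i}.$$
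We show that boundedness of $H(E)$ would force $G\le CB$ on $(0,\rho)$, and that this inequality is impossible.

Let $K$ be the Koszul complex on $e$ generators of the maximal ideal of $O$, and let $\eta$ be the total length of $H(K)$. For a complex $X$ with finitely generated homology modules, zero in negative degrees, put $\beta_i(X)=\dim H_i(\kappa\otimes^{\mathrm L}X)$. Then
$$\ell H_j(K\otimes X)\le\eta\sum_{a\le j}\beta_a(X),\tag{2}$$
$$\beta_i(X)\le\sum_j\ell H_j(X)\,\beta_{i-j}\quad\text{if all $H_j(X)$ have finite length},\tag{3}$$
$$H(\kappa\otimes^{\mathrm L}(K\otimes X))=\Lambda(\kappa^e)\otimes H(\kappa\otimes^{\mathrm L}X).\tag{4}$$
For (2), filter a minimal free resolution of $X$ by degree. For (3), use truncations and composition series. Formula (4) holds naturally for every complex $X$, because $\kappa\otimes K$ has zero differential.

**Step 1: $\rho>0$ and $B(t)\to\infty$ as $t\uparrow\rho$.** Divergence results of this kind go back to Anick [An]. We include a proof.

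Apply (2)–(4) to the $n$th syzygy $Z_n$ of $\kappa$. The complex $K\otimes Z_n$ lies in degrees $0,\dots,e$, so
$$\beta_{n+j}\le\beta_j(K\otimes Z_n)\le u_n\sum_{a=0}^e\beta_{j-a},\qquad u_n=\eta(\beta_n+\dots+\beta_{n+e}).$$
Put $\theta_n(t)=u_nt^n(1+t+\dots+t^e)$. Then, coefficientwise,
$$B\le\sum_{i<n}\beta_it^i+\theta_nB.$$
Passing to partial sums shows that $B(t)$ converges whenever $t>0$ and $\theta_n(t)<1$. Taking $n=1$ gives $\rho>0$.

If $B(\rho)$ were finite, then $\theta_n(\rho)\to0$. For some $n$ and some $t>\rho$ we would have $\theta_n(t)<1$, which is impossible. Thus $B(\rho)=\infty$, and monotone convergence gives the claim.

**Step 2: if $H(E_{\mathfrak p})$ is bounded, then $G\le CB$ on $(0,\rho)$ for some constant $C$.**

Put $Y=K\otimes_AE$ and $Y_n=K\otimes_AE_n$. Choose $m$ with $H_j(Y)=0$ for $j>m$. In the derived category, $Y_n\to Y$ factors through the truncation $\tau_{\le m}Y_n$.

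By Lemma 6 and (4), $Y_n\to Y$ is injective on $H(\kappa\otimes^{\mathrm L}-)$. Hence so is $Y_n\to\tau_{\le m}Y_n$. Using (2)–(4), we obtain
$$\beta_i(E_{n,\mathfrak p})\le\beta_i(Y_n)\le\beta_i(\tau_{\le m}Y_n)\le\eta\Big(\sum_{a=0}^m\beta_a(E_{n,\mathfrak p})\Big)\sum_{j=0}^m\beta_{i-j}.\tag{5}$$

By Lemma 6, $\beta_i(E_{n,\mathfrak p})$ counts the monomials of homological degree $i$ with at most $n$ factors in a basis of $H(\kappa\otimes\mathbf L)$. There are $b_0$ basis elements of degree zero. Hence, for fixed $i$,
$$\lim_{n\to\infty}\beta_i(E_{n,\mathfrak p})\Big/\binom{n+b_0}{b_0}=\gamma_i.$$
Divide (5) by this binomial coefficient and let $n\to\infty$:
$$\gamma_i\le\eta(\gamma_0+\dots+\gamma_m)\sum_{j=0}^m\beta_{i-j}.$$
Multiplying by $t^i$ and summing proves the claim.

**Step 3: $G/B$ is unbounded on $(0,\rho)$.** Choose $1<\lambda<1/\rho$. For $0<t\le\rho$ we have
$$t^i(1-\rho^i)\le\log\varphi_i(t)\le t^i/(1-\rho^i).$$
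So $\varphi_i\ge\varphi_{i+1}^\lambda$ on $(0,\rho]$ for all large $i$. Each of the finitely many remaining factors in $B$ and $G$ is at least $1$ and bounded on this interval. By (F1), $G\ge C'B^\lambda$ for some $C'>0$. Step 1 now gives $G/B\to\infty$ as $t\uparrow\rho$.

Steps 2 and 3 show that $H(E)=H(\mathbf U)$ is unbounded. ∎

## 5. Proof of Theorem 1

### 5.1. Conditions (a)–(d)

Theorem 2 gives (a)⇔(b), and §4.1 shows that (a) implies PBW.

A quasi-isomorphism of dg algebras preserves Ext and Tor. So (b) implies (c) and $(*)$. Since (a) does not involve the bracket, (a) implies (d), and (d) clearly implies (e).

Suppose (b) fails, and let $n>0$ be least with $H_n(\mathbf U)\ne0$. The triangle $\tau_{\ge1}\mathbf U\to\mathbf U\to U$ gives, for every Poisson module $M$,
$$\operatorname{Tor}^{\mathbf U}_{n+1}(U,M)\cong H_n(\mathbf U)\otimes_UM.\tag{6}$$
Taking $M=U$ and dualizing over $k$ gives $\operatorname{Ext}^{n+1}_{\mathbf U}(U,\operatorname{Hom}_k(U,k))\ne0$. So (c) fails.

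Suppose (a) fails, and give $A$ and $P$ the zero bracket. Then (b) fails, and we define $n$ as above. Now $\mathbf U=\operatorname{Sym}_P\Omega_P$ and $U=S$ are nonnegatively graded by symmetric degree. Graded Nakayama gives $H_n(\mathbf U)\otimes_SA\ne0$. By (6), $HP_{n+1}(A;U)\ne0$, whereas $\operatorname{Tor}^U_{n+1}(U,A)=0$. So (d) fails.

### 5.2. Condition (e)

Let $A$ be lci with an arbitrary bracket, and suppose (a) fails. Put $C=U\otimes_{\mathbf U}\mathbf R$. We prove that $H_i(C)\neq0$ for infinitely many $i$.

This contradicts each formula in $(*)$. Indeed, $HP_i(A;U)=H_i(C)$. For the injective module $M=\operatorname{Hom}_k(U,k)$, the group $HP^i(A;M)$ is the dual of $H_i(C)$.

Choose $\mathfrak p$ minimal subject to $c:=b_1(\mathfrak p)>\operatorname{ht}\mathfrak p$. By Lemma 5 it is a Poisson prime. Let $L=[O^c\to O^r]$ be the minimal model of $\mathbf L_{\mathfrak p}$, and put
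$$Q=O[z_1,\dots,z_r],\qquad\mathfrak P=\mathfrak pQ,\qquad\Sigma=\operatorname{Sym}_OL,\qquad S'=(\operatorname{gr}U)_{\mathfrak p}.$$
The dg algebra $\Sigma$ is the Koszul complex over $Q$ on $c$ linear forms lying in $\mathfrak P$. Let $\Phi$ be the kernel of the surjection $\Sigma\to S'$.

By §4.1 and the minimality of $\mathfrak p$, the complex $\Phi_{\mathfrak q}$ is exact for $\mathfrak q\subsetneq\mathfrak p$. Thus $H(\Phi)$ is a finitely generated graded $Q$-module killed by a power of $\mathfrak p$.

**Step 1: $\mu:=\chi(\Phi_{\mathfrak P})\ne0$.**

A prime $\mathfrak P'\subsetneq\mathfrak P$ lies over a prime strictly inside $\mathfrak p$, so $\Sigma_{\mathfrak P'}$ has no higher homology. If $\mathfrak P'$ contained the $c$ linear forms, they would be a regular sequence in $Q_{\mathfrak P'}$. This is impossible because $c>\operatorname{ht}\mathfrak p=\operatorname{ht}\mathfrak P$.

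So the forms generate an ideal primary to the maximal ideal of $Q_{\mathfrak P}$. By (F5), $\chi(\Sigma_{\mathfrak P})=0$, and hence $\mu=-\ell(S'_{\mathfrak P})$. By Lemma 6, $S'$ surjects onto $\operatorname{gr}H_0(\kappa\otimes E)=Q/\mathfrak P$. Thus $\mu\neq0$.

**Step 2: the Koszul complex $K(z;\Phi)$ has Euler characteristic $\mu$.**

Let $X$ be a finitely generated graded $Q$-module killed by a power of $\mathfrak p$. Then $K(z;X)$ has homology of finite length, and
$$\chi(K(z;X))=\ell(X_{\mathfrak P}).$$
Indeed, both sides are additive in $X$. Filtering by powers of $\mathfrak p$ and using Hilbert's syzygy theorem reduces the identity to $X=\kappa[z]$, where it is clear. Apply it to the homology modules of $\Phi$.

**Step 3: the homology of $\operatorname{gr}C$.**

For a dg $\Sigma$-module $X$, let $X^\sharp=X\otimes_O\operatorname{Sym}_O(L[1])$, with the sum of the internal and Koszul differentials. Then $\Sigma^\sharp\simeq O$.

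Filter $C$ by the order in $U$ plus the symmetric degree. This is a filtration by complexes of left $A$-modules, and $\operatorname{gr}C_{\mathfrak p}\simeq(S')^\sharp$. Hence
$$H_{i+1}(\operatorname{gr}C_{\mathfrak p})\cong H_i(\Phi^\sharp)\qquad(i\ge1).$$

Now filter
$$\Phi^\sharp=\Phi\otimes\Lambda(O^r)\otimes\operatorname{Sym}(O^c[2])$$
by the symmetric degree $j$ of the last factor. The $j$th quotient is a sum of $\binom{j+c-1}{c-1}$ copies of the bounded complex $K(z;\Phi)[2j]$. Writing $\ell_i=\ell H_i(\Phi^\sharp)$, we get
$$\ell_i=\mathcal O(i^{c-1}),\qquad\sum_{i\le2n}(-1)^i\ell_i=\mu\binom{n+c}{c}+\mathcal O(n^{c-1}).\tag{7}$$
For the second estimate, consider the subcomplex $j\le n$. It has Euler characteristic $\mu\binom{n+c}c$, and it has the same homology as $\Phi^\sharp$ in degrees at most $2n$. Its remaining homology occupies a bounded number of degrees and has length $\mathcal O(n^{c-1})$.

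**Step 4: this homology cannot all cancel.**

The filtration of $C_{\mathfrak p}$ is exhaustive and bounded below, so its spectral sequence converges. Suppose $H_i(C)=0$ for all large $i$. Then $\ell_i=m_i+m_{i+1}$ for large $i$, where $m_i\ge0$ is the total length of the images of all differentials leaving total degree $i+1$.

The alternating sum in (7) then telescopes, and so is $\mathcal O(n^{c-1})$. This contradicts $\mu\ne0$. ∎

## 6. Proof of Theorem 3

(1) By (F2), $\operatorname{Sym}^p(\mathbf L[1])$ is locally represented by a free complex in degrees $p,\dots,2p$. Its homology in degree $p$ is $\Lambda^p\Omega$, and its higher homology is supported on the singular locus.

If its top homology is in degree $m>p$, then (F4) gives $m+s\le2p$, and so $p\ge s+1$. Thus, for every $p$, the kernel of
$$\operatorname{Sym}^p(\mathbf L[1])\to\Lambda^p\Omega[p]$$
has homology only in degrees at least $s+2$.

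Tensor with the flat module $N$ and filter by $p$. The same bound follows for the kernel of the surjection from $N\otimes_{\mathbf U}\mathbf R$ to Huebschmann's complex. Hence $HP_i(A;N)\cong H_i(A;N)$ for $i\le s+1$. Now apply Theorem 1.

(2) By Lemma 5 there is a Poisson prime with $c=b_1>0$. Put $r=b_0$ and $N=\kappa\otimes_AU$. Lemma 6 gives $\operatorname{gr}N=\kappa[z_1,\dots,z_r]$. Therefore
$$\operatorname{gr}(N\otimes_{\mathbf U}\mathbf R)\simeq K(z;\kappa[z])\otimes\operatorname{Sym}(\kappa^c[2])\simeq\operatorname{Sym}(\kappa^c[2]).$$
This lies in even degrees, so the spectral sequence degenerates. By Theorem 1,
$$\dim_\kappa\operatorname{Tor}^U_{2j}(N,A)=\binom{j+c-1}{c-1}>0.$$
For Ext, use the dual module $\operatorname{Hom}_k(N,k)$. ∎

## 7. Proof of Theorem 4

This section uses only the defining relations of $U$. They imply $h_{ab}=h_ba+h_ab$.

Let $V,V'\subset A$ be subspaces with $\{V',\,V'+\{V,V'\}\}=0$. For $a,b\in V$ and $f,g\in V'$, put
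$$\Psi(a,b,f,g)=h_fh_{ab}h_g+h_ah_{fg}h_b-h_{af}h_bh_g-h_fh_ah_{bg}.$$
Write $w=\{a,b\}$, $f'=\{a,f\}$ and $g'=\{b,g\}$. Substitute
$$h_{ab}=ah_b+bh_a,\quad h_{fg}=fh_g+gh_f,\quad h_{af}=h_fa+h_af,\quad h_{bg}=bh_g+gh_b.$$
The terms $h_fah_bh_g$ cancel. Since $g$ commutes with $h_f$, the remaining terms give
$$\begin{aligned}\Psi(a,b,f,g)&=h_f[b,h_a]h_g+h_af[h_g,h_b]+[h_a,h_f]gh_b\\&=-h_fwh_g-h_afh_{g'}+h_{f'}gh_b.\end{aligned}$$
Also $f$ commutes with $h_{g'}$, and $g$ with $h_{f'}$. Hence
$$\Psi(a,b,f,g)+\Psi(b,a,g,f)=(h_gwh_f-h_fwh_g)-[h_a,fh_{g'}]-[h_b,gh_{f'}].$$
Since $[h_f,h_g]=0$, the right side is the image in $U$ of the one-form
$$\omega(a,b,f,g)=\{w,f\}\,dg-\{w,g\}\,df-d(f'g')-f\,d\{a,g'\}-g\,d\{b,f'\}.$$

Extend $\omega$ linearly to $V\otimes V\otimes V'\otimes V'$. Call a tensor $T$ *null* if it is killed by multiplication of each of the pairs of factors $(1,2)$, $(3,4)$, $(1,3)$, $(2,4)$. Every term of $\Psi(a,b,f,g)$ and $\Psi(b,a,g,f)$ factors through one of these four multiplications. **So $\omega(T)$ maps to zero in $U$ whenever $T$ is null.**

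To detect $\omega(T)$ in $\Omega$, let $\mathfrak m\supset V+V'$ be a Poisson maximal ideal with residue field $k$. Exterior differentiation followed by reduction modulo $\mathfrak m$ gives a linear map
$$\pi:\Omega\to\Lambda^2(\mathfrak m/\mathfrak m^2),\qquad\pi(u\,dv)=u\wedge v\quad(u,v\in\mathfrak m).$$
The Jacobi identity gives
$$\pi\omega(a,b,f,g)=\{a,\{b,f\}\}\wedge g+\{b,\{a,g\}\}\wedge f.\tag{8}$$

**The first example.** This algebra is the quotient of a Lie–Poisson algebra by the square of its augmentation ideal, so it is Poisson. Take
$$\mathfrak m=(t,x,y),\qquad V=kt,\qquad V'=kx+ky,\qquad T=t\otimes t\otimes x\otimes y.$$
The tensor $T$ is null because $\mathfrak m^2=0$. By (8), $\pi\omega(T)=x\wedge y\ne0$. Explicitly, $x\,dy\ne0$ in $\Omega$, but $xh_y=0$ in $U$.

**The second example.** The algebra $A$ contains all $q^j$ with $j\ge4$ and all $pq^i$ with $i\ge1$. Their span generates $A$ and is closed under the bracket, since
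$$\{pq^i,q^j\}=jq^{i+j-1},\qquad\{pq^i,pq^j\}=(j-i)pq^{i+j-1}.$$
So $A$ is a Poisson algebra, and the ideal $\mathfrak m$ spanned by its nonconstant monomials is Poisson.

Take $V=\langle pq,pq^2,pq^3\rangle$ and $V'=\langle q^4,q^5,q^6\rangle$. Using subscripts for the tensor factors, let $T=p_1p_2T_0$, where
$$T_0=q_1q_2q_3^4q_4^4\,(q_1-q_2)(q_3-q_4)(q_1-q_3)(q_2-q_4).$$
The four linear factors show that $T$ is null. It is invariant under the permutation $(12)(34)$, so the two terms of (8) contribute equally.

The map $a\otimes b\otimes f\otimes g\mapsto\{a,\{b,f\}\}\otimes g$ sends $T$ to
$$\big[(\partial_{q_2}+\partial_{q_3})\partial_{q_3}T_0\big]_{q_1=q_2=q_3=u,\ q_4=v}=u^6v^4(u-v)^2.$$
Here the only surviving term is the one in which the two derivatives remove the factors $q_1-q_2$ and $q_1-q_3$. Therefore
$$\pi\omega(T)=2\,(q^8\wedge q^4-2\,q^7\wedge q^5+q^6\wedge q^6)=4\,q^5\wedge q^7,$$
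because $q^8\in\mathfrak m^2$. The monomials $q^5$ and $q^7$ are linearly independent modulo $\mathfrak m^2$. So $\omega(T)$ is nonzero in $\Omega$ and zero in $U$. ∎
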